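\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{typearea,hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dad}{\operatorname{dad}}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\sd}{\operatorname{sd}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title{Weak polynomial growth and a formula for dynamic asymptotic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider an \'etale groupoid with locally finite isotropy groups over a totally disconnected or countable-dimensional space. We show that if no source fibre outgrows every polynomial, then the dynamic asymptotic dimension is the supremum of the asymptotic dimensions of the individual orbits. It is at most $k$ if each fibre has growth $o(n^{k+1})$ along some sequence of radii. The formula fails at every superpolynomial growth rate.
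\end{abstract}
\maketitle

\section{Introduction}

Guentner, Willett and Yu \cite{GWY17} defined the dynamic asymptotic dimension $\dad(G)$ of a locally compact Hausdorff \'etale groupoid $G$. Upper bounds for it give estimates for nuclear dimension \cite{GWY17} and vanishing theorems for homology \cite{BDGW23}. Austad and B\"onicke \cite{AB26} recently derived such a bound from volume growth. Writing $K^nx=K^n\cap s^{-1}(x)$, their theorem says that if $G$ is principal and ample and $\sup_x|K^nx|=O(n^a)$ for every compact $K\subseteq G$, then $\dad(G)\leq\lfloor a\rfloor$.

In this article we replace that estimate by an exact formula, and we ask for much less growth control. Say that $G$ has \emph{weak polynomial growth} if for every compact $K\subseteq G$ and every unit $x$ there is an exponent $a$ such that $|K^nx|\leq n^a$ for infinitely many $n$. Both the exponent and the radii may depend on $x$. In place of principality and ampleness we assume:
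\begin{enumerate}
\item[(H1)] every isotropy group of $G$ is locally finite;
\item[(H2)] the unit space is totally disconnected, or it is metrizable and a countable union of zero-dimensional subspaces.
\end{enumerate}
Condition (H1) is necessary for $\dad(G)<\infty$, and (H2) holds for all finite-dimensional metrizable spaces. Each orbit $[x]$ has a natural coarse structure, and so an asymptotic dimension $\asdim[x]$.

\begin{introtheorem}\label{thm:A}
Let $G$ be an \'etale groupoid satisfying \textup{(H1)} and \textup{(H2)}. If $G$ has weak polynomial growth, or if $\dad(G)<\infty$, then
\[
\dad(G)=\sup_{x\in G^{(0)}}\asdim[x].
\]
\end{introtheorem}

\begin{introtheorem}\label{thm:B}
Let $G$ be an \'etale groupoid satisfying \textup{(H1)} and \textup{(H2)}, and let $k\in\N_0$. If
\[
\liminf_{n\to\infty}\frac{|K^nx|}{n^{k+1}}=0
\]
for every compact $K\subseteq G$ and every unit $x$, then $\dad(G)\leq k$.
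\end{introtheorem}

Theorem~\ref{thm:B} contains the theorem of \cite{AB26}, and free actions of $\Z^{k+1}$ show that its exponent is optimal. Its antecedents are Papasoglu's theorem for graphs of uniform growth $o(n^{k+1})$ \cite{Pap23}, the Borel version for uniform polynomial growth \cite{BY25}, and Nabutovsky's width estimates \cite{Nab22}, in which the radius may vary from point to point. Pointwise growth bounds are used in \cite{GMRS26} to prove hyperfiniteness.

The results closest to Theorem~\ref{thm:A} identify $\dad(G)$, \emph{when it is finite}, with an asymptotic dimension defined by a single control function for all orbits. This was proved by B\"onicke \cite{Bon24} for $\sigma$-compact principal ample groupoids with compact unit space, and by Pilgrim \cite{Pil23} for free actions on finite-dimensional compact metric spaces; see \cite{CJMST23} for the Borel analogue. In Theorem~\ref{thm:A} the orbits are considered one at a time, and in the first alternative finiteness is not assumed.

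One would like to have the formula under subexponential growth. This is false, and polynomial growth is the exact threshold.

\begin{introtheorem}\label{thm:C}
Let $v\colon\N\to[1,\infty)$ be nondecreasing, with $v(n)/n^a\to\infty$ for every $a$. There is a principal ample groupoid $G$ with compact unit space such that $\sup_x|K^nx|=O(v(n))$ for every compact $K\subseteq G$, every orbit has asymptotic dimension at most one, and $\dad(G)=\infty$.
\end{introtheorem}

Thus a nondecreasing growth bound $v$ forces the formula if and only if $v(n)\leq n^a$ for some $a$ and infinitely many $n$. Section~\ref{sec:examples} contains the proof of Theorem~\ref{thm:C} and applications to coarse groupoids and partial actions. There we also deduce from \cite{TTY22} that (H2) cannot be omitted, even for free actions of $\Z$. We do not determine the exact class of unit spaces for which the theorems hold.

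\section{Groupoids, orbits and dynamic asymptotic dimension}\label{sec:prelim}

Throughout, $G$ is a locally compact Hausdorff \'etale groupoid with unit space $X$, range map $r$ and source map $s$. For $E,E'\subseteq G$ we write $EE'$ for the set of all defined products. In particular, for $x\in X$ and $W\subseteq X$,
\[
Ex=\{g\in E:s(g)=x\},\qquad WE=\{g\in E:r(g)\in W\}.
\]
We put $E|_W=WEW$ and $[x]=r(Gx)$, and $\langle E\rangle$ is the subgroupoid generated by $E$. The function $x\mapsto|Ex|$ is bounded if $E$ is relatively compact, and locally constant if $E$ is compact open. The groupoid is \emph{ample} if $X$ is totally disconnected.

A \emph{scale} is a compact set $K=K^{-1}\subseteq G$ containing $K^0:=s(K)$. Every compact set lies in a scale, which can be taken open if $G$ is ample. A scale defines a graph on $X$, with an edge between $s(g)$ and $r(g)$ for $g\in K$. The \emph{$K$-components} of $B\subseteq X$ are the components of the graph induced on $B$.

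\begin{definition}
A set $B\subseteq X$ is \emph{$(K,F)$-small} if its $K$-components have at most $F$ points, and \emph{$K$-small} if this holds for some $F\in\N$. We let $\asdim[x]$ be the least $k$ such that, for every scale $K$, the orbit $[x]$ is a union of $k+1$ sets that are $K$-small.
\end{definition}

This is the usual asymptotic dimension of the coarse structure on $[x]$ generated by the graphs above. For an action of a finitely generated group on a compact space, it is that of the Schreier graph.

\begin{definition}[\cite{GWY17}]
The \emph{dynamic asymptotic dimension} $\dad(G)$ is the least $k\in\N_0\cup\{\infty\}$ such that, for each relatively compact open $E\subseteq G$, the set $s(E)\cup r(E)$ is covered by $k+1$ open sets $U_i$ with $\langle E|_{U_i}\rangle$ relatively compact.
\end{definition}

If $\dad(G)<\infty$, then a finite subset of an isotropy group generates a relatively compact discrete group, so (H1) holds. \emph{We assume \textup{(H1)} for the rest of this section and in Section~\ref{sec:main}.} The next two lemmas allow us to work with graphs on $X$ in spite of the isotropy.

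\begin{lemma}\label{lem:thicken}
Let $K$ be a scale, let $B\subseteq X$ be compact, and let $L$ be an open set containing $H=B\cup\langle K|_B\rangle$. If $Hx$ is finite for all $x\in B$, then $B$ has an open neighbourhood $V\subseteq X$ such that $\langle K|_V\rangle$ is relatively compact and contained in $L$.
\end{lemma}

\begin{proof}
Fix $x\in B$. Choose a relatively compact open bisection in $L$ through each element of $Hx$, and let $S_x$ be their union. We claim that there are open subsets $O_x\ni x$ and $V_x\supseteq B$ of $X$ with $O_x\subseteq S_x$ and $V_xKS_xO_x\subseteq S_x$. Otherwise there are composable nets $g_\alpha\in K$ and $h_\alpha\in S_x$ with $g_\alpha h_\alpha\notin S_x$, such that $s(h_\alpha)\to x$ and $r(g_\alpha)$ eventually lies in every neighbourhood of $B$. Along a subnet, $h_\alpha\to h\in Hx$ and $g_\alpha\to g\in K|_B$. Then $gh\in Hx\subseteq S_x$, which is impossible as $S_x$ is open.

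Cover $B$ by finitely many $O_{x_i}$ and set $V=\bigcup_iO_{x_i}\cap\bigcap_iV_{x_i}$. Induction on word length gives $\langle K|_V\rangle\subseteq\bigcup_iS_{x_i}$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $K$ be a scale and $F\in\N$.
\begin{enumerate}
\item[(a)] There is a compact $L$ with $\langle K|_B\rangle\subseteq L$ for every $(K,F)$-small set $B$. Hence $B$ is $K$-small if and only if $\langle K|_B\rangle$ is relatively compact.
\item[(b)] There is $F^*\in\N$ such that every compact $(K,F)$-small set has an open $(K,F^*)$-small neighbourhood.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $M=K^{2F+1}$. By (H1), each group $\langle M|_{\{y\}}\rangle$ is finite. Lemma~\ref{lem:thicken} for singletons and compactness of $s(K)$ give a compact set $L_0$ containing all these groups. Let $g_n\cdots g_1$ be a product of elements of $K|_B$ with source $y$. Put $a_0=y$ and choose $a_i\in K^Fy$ with $r(a_i)=r(g_i)$. Then $a_i^{-1}g_ia_{i-1}\in M|_{\{y\}}$, so $g_n\cdots g_1\in K^FL_0$.

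(b) Let $L'\supseteq L$ be open and relatively compact. Apply Lemma~\ref{lem:thicken} with the open set $L'\cup X$, and take $F^*=1+\sup_x|L'x|$.
\end{proof}

For compact $A\subseteq X$, let $\dad_G(A)$ be the least $k\in\N_0\cup\{\infty\}$ such that, for every scale $K$, the set $A$ is covered by $k+1$ open $K$-small sets. By Lemma~\ref{lem:small} we may use compact sets instead of open ones, and
\begin{equation}\label{eq:lower}
\sup_{x\in X}\asdim[x]\leq\dad(G)=\sup_A\dad_G(A).
\end{equation}
For the inequality, note that points outside $s(K)$ are isolated in the graph of $K$. We will need the standard union argument; compare \cite{Bon24,Pil23}.

\begin{lemma}\label{lem:union}
If $B$ is $(K,F)$-small and $B'$ is $(K^{F+1},F')$-small, then $B\cup B'$ is $(K,F'')$-small, where $F''$ depends only on $K$, $F$ and $F'$.
\end{lemma}

\begin{proof}
A simple path in $B$ has at most $F$ points. So if a $K$-component of $B\cup B'$ meets $B'$, its points in $B'$ lie in one $K^{F+1}$-component of $B'$, and its other points are within $F$ steps of these. Take $F''=F+F'\sup_x|K^Fx|$.
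\end{proof}

\begin{lemma}\label{lem:good}
Fix $k$, and call a compact set $A\subseteq X$ \emph{good} if $\dad_G(A)\leq k$.
\begin{enumerate}
\item[(a)] If $T$ is a compact bisection and $s(T)$ is good, then $r(T)$ is good.
\item[(b)] If $A$ is compact, $C\subseteq A$ is good, and all compact subsets of $A\setminus C$ are good, then $A$ is good.
\item[(c)] A compact set that is a countable union of good sets is good.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $K$, cover $s(T)$ by $k+1$ compact sets that are small for a scale containing $T^{-1}KT$, and transport them by $T$.

(b) Cover $C$ by open $(K,F)$-small sets $U_0,\dots,U_k$, and cover $A\setminus\bigcup_iU_i$ by open $K^{F+1}$-small sets $V_0,\dots,V_k$. The sets $U_i\cup V_i$ are $K$-small by Lemma~\ref{lem:union}.

(c) Finite unions are covered by (b). Let $A=\bigcup_nA_n$ with $A_n$ good, and let $Z$ be the closed set of points that have no good compact neighbourhood in $A$. Compact subsets of $A\setminus Z$ are good, so it suffices to show that $Z=\emptyset$. If not, Baire's theorem gives $z\in Z$ with a compact neighbourhood $C$ in $A$ such that $C\cap Z$ lies in some $A_n$. Then $C$ is good by (b), a contradiction.
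\end{proof}

\section{Main Results}\label{sec:main}

We first describe the plan. As in \cite{Pap23,AB26}, we construct compact open sets $A_0\supseteq A_1\supseteq\cdots$ with each $A_j\setminus A_{j+1}$ small, and use growth to show that some $A_j$ is empty. The ball carving of \cite{AB26} controls the size of $A_{j+1}$ at one radius fixed in advance. This does not suffice when different points have different good radii. We remove minimizers of a submodular function instead of balls, which gives control at all radii up to a given bound at once. Moreover, the largest minimizer is canonical, so it is unaffected by isotropy. Such minimizers appear as isolated cores in \cite{Vir00}.

The second step shows that a finite dimension is always attained on a single orbit. It uses nested finite witnesses, an idea taken from the work of Lindner and Seidel on limit operators \cite{LS14}. The two steps together prove the theorems for ample groupoids. The general case follows by a descent along boundaries, modelled on \cite{Pil23}.

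Until further notice, $G$ is ample and $D$ is a compact open scale.

\begin{lemma}\label{lem:carve}
Let $B\subseteq W\subseteq s(D)$ be compact open, with $B$ being $D^2$-small, and let $\eps>0$. There is a compact open $P\subseteq B$ such that, with $T=W\cap r(DP)$, the following hold for all $x\in X$ and all finite $E\subseteq Gx$.
\begin{enumerate}
\item[(a)] $|TE|\leq(1+\eps)|PDE|$.
\item[(b)] If $E\neq\emptyset$ and $r(E)\subseteq B\setminus T$, then $|(W\setminus T)DE|>(1+\eps)|E|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The groupoid $H=\langle D^2|_B\rangle$ has fibres of bounded cardinality by Lemma~\ref{lem:small}. It is therefore a power of $D^2|_B$, and so is compact open. For a finite subset $E$ of a source fibre, set
\[
\Phi(E)=|WDE|-(1+\eps)|E|.
\]
Then $\Phi(E\cup E')+\Phi(E\cap E')\leq\Phi(E)+\Phi(E')$. Hence, among the subsets of a finite set $\Omega$, the minimizers of $\Phi$ are closed under unions. Let $\mu(\Omega)$ be the largest one, and define
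\[
P=\{u\in B:u\in\mu(Hu)\}.
\]
For $y$ near a given $u\in B$, the fibre $Hy$ is enumerated by finitely many disjoint compact open bisections, one of them consisting of units. If $S$ is a union of some of these, then $y\mapsto\Phi(Sy)$ is locally constant, because $S$ and $WDS$ are compact open. So $P$ is compact open.

Right translations preserve $\Phi$, so $\mu(Hg)=\mu(Hr(g))g$ whenever $r(g)\in B$. Thus $g\in\mu(Hg)$ if and only if $r(g)\in P$. Applying this to every element of $Hg$ gives $\mu(Hg)=PHg$. Distinct classes $Hg$ and $Hg'$ satisfy $DHg\cap DHg'=\emptyset$, so $\Phi$ is additive over classes. We conclude that
\[
\mu(HE)=PHE\qquad\text{for every finite }E\subseteq Gx.
\]

(a) Let $I=PHDE=\mu(HDE)$ and $I'=I\setminus DE$, so that $I\setminus I'=PDE$. Every element of $TE$ lies in $WDPDE\subseteq WDI$, and none lies in $DI'$. Hence $|TE|\leq|WDI|-|WDI'|$. This is at most $(1+\eps)|PDE|$, since $\Phi(I)\leq\Phi(I')$.

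(b) Let $I=PHE=\mu(HE)$. The nonempty set $E$ lies in $HE\setminus I$, so $\Phi(I\cup E)>\Phi(I)$. That is, $|WDE\setminus DI|>(1+\eps)|E|$. If $g\in TDE$, then $g\in Dg'$ for some $g'\in PD^2E\subseteq I$. Hence $WDE\setminus DI\subseteq(W\setminus T)DE$.
\end{proof}

\begin{lemma}\label{lem:separator}
Suppose that $G$ has weak polynomial growth. For every compact open $A\subseteq s(D)$ and every $N\in\N$, there is a compact open $Y\subseteq A$ such that $A\setminus Y$ is $D$-small and
\begin{equation}\label{eq:separator}
|AD^nx|\geq|AD^{n-1}x|+|YD^nx|\qquad(x\in X,\ 1\leq n\leq N).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\eps>0$ with $\eps\sup_x|D^Nx|<1$. Every $u\in A$ has some $n\geq1$ with $|D^nu|\leq(1+\eps)^n$. By compactness, we can always take $n\leq\rho$ for a fixed $\rho$. The finite set $r(D^\rho u)$ has an open $D^2$-small neighbourhood, and this contains $r(D^\rho y)$ for all $y$ near $u$. So we can cover $A$ by compact open sets $C_1,\dots,C_l$ with each $r(D^\rho C_i)$ being $D^2$-small.

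Put $W_0=A$. Given $W_{i-1}$, apply Lemma~\ref{lem:carve} to $W=W_{i-1}$ and $B=W_{i-1}\cap r(D^\rho C_i)$. Call the resulting sets $P_i$ and $T_i$, and put $W_i=W_{i-1}\setminus T_i$.

We claim that $W_i\cap C_i=\emptyset$. If $u$ lay in this set, part (b) of the lemma would apply to $E_t=W_iD^tu$ for $0\leq t<\rho$, giving $|E_{t+1}|>(1+\eps)|E_t|$. Then $|D^nu|>(1+\eps)^n$ for all $1\leq n\leq\rho$, contrary to the choice of $\rho$.

It follows that the $T_i$ partition $A$. Set $Y=A\setminus\bigcup_iP_i$. Each $P_i$ is $D$-small. For $j>i$ the set $P_j\subseteq W_i$ misses $r(DP_i)$, so $A\setminus Y$ is $D$-small. Finally, summing part (a) over $i$ with $E=D^{n-1}x$ gives
\[
|AD^{n-1}x|\leq(1+\eps)|(A\setminus Y)D^nx|<|(A\setminus Y)D^nx|+1 .
\]
The outer terms are integers, so \eqref{eq:separator} follows.
\end{proof}

\begin{proposition}\label{prop:volume}
Suppose that $G$ has weak polynomial growth. Let $Z\subseteq s(D)$ be compact and $m\geq1$. If every $x\in Z$ has some $n$ with $|D^nx|<\binom{n+m}{m}$, then $Z$ is covered by $m$ compact open $D$-small sets.
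\end{proposition}

\begin{proof}
By compactness there are $N$ and a compact open set $A_0$ with $Z\subseteq A_0\subseteq s(D)$, such that every $x\in A_0$ has such an $n\leq N$. Apply Lemma~\ref{lem:separator} repeatedly to obtain $A_0\supseteq\dots\supseteq A_m$. Suppose that $x\in A_m$, and put $f_j(n)=|A_jD^nx|$. Then $f_j(0)=1$, $f_m(n)\geq1$, and
\[
f_j(n)\geq f_j(n-1)+f_{j+1}(n)\qquad(0\leq j<m,\ 1\leq n\leq N).
\]
Pascal's rule gives $f_0(n)\geq\binom{n+m}{m}$ for all $n\leq N$, a contradiction. So $A_m=\emptyset$, and the sets $A_j\setminus A_{j+1}$ form the required cover.
\end{proof}

The second step makes no assumption on growth.

\begin{proposition}\label{prop:orbit}
If $A\subseteq X$ is compact and $1\leq d=\dad_G(A)<\infty$, then $\asdim[x]\geq d$ for some $x\in A$.
\end{proposition}

\begin{proof}
Choose $D$ with $A\subseteq s(D)$ such that $A$ is not covered by $d$ open $D$-small sets. Call a set \emph{$F$-colourable} if it is a union of $d$ sets that are $(D,F)$-small. By Lemma~\ref{lem:small}(b), a finite $F$-colourable set is covered by $d$ open $(D,F^*)$-small sets. For each $F$, fix a number $\rho(F)$ and a cover of $A$ by compact open sets $U_0^F,\dots,U_d^F\subseteq s(D)$ that are $(D^{F+1},\rho(F))$-small.

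We first show that $A$ is not $F$-colourable for any $F$. Suppose that it is, write $U_i=U_i^{F^*}$, and consider the compact open groupoid $H=\langle D|_{U_0}\rangle$. For $u\in U_0$, cover the finite set $A\cap r(Hu)$ by open $(D,F^*)$-small sets $V_1^u,\dots,V_d^u$. The set of $y\in U_0$ with $A\cap r(Hy)\subseteq\bigcup_jV_j^u$ is open and $H$-invariant, so it contains an $H$-invariant compact open neighbourhood of $u$. By compactness, we can partition $U_0$ into $H$-invariant compact open sets $O_1,\dots,O_l$ with $A\cap O_i\subseteq\bigcup_jV_j^{u_i}$ for suitable $u_i$. No edge joins two different $O_i$, so $V_j=\bigcup_i(O_i\cap V_j^{u_i})$ is $(D,F^*)$-small. By Lemma~\ref{lem:union}, the $d$ open sets $V_j\cup U_j$, $1\leq j\leq d$, are $D$-small. They cover $A$, contrary to the choice of $D$.

Next, let $S\subseteq A$ and suppose that every $D$-component of $S\cap U_0^F$ is $F$-colourable. Then so is $S\cap U_0^F$. Merging its $d$ colour classes with $U_1^F,\dots,U_d^F$ by Lemma~\ref{lem:union}, we see that $S$ is $F^+$-colourable, for a number $F^+>F$ independent of $S$. In other words:
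\begin{quote}
every subset of $A$ that is not $F^+$-colourable contains a $D$-connected set of at most $\rho(F)$ points that is not $F$-colourable.
\end{quote}
Put $F_1=1$, $F_{j+1}=F_j^+$ and $\rho_j=\rho(F_j)$. For each $J$, start from $A$ and apply this statement $J$ times. We obtain $D$-connected sets $S_1^J\subseteq\dots\subseteq S_J^J\subseteq A$ such that $|S_j^J|\leq\rho_j$ and $S_j^J$ is not $F_j$-colourable. Pick $x_J\in S_1^J$. Then $S_j^J\subseteq r(D^{\rho_j}x_J)$ for all $j\leq J$.

Let $x\in A$ be a cluster point of $(x_J)$. If $\asdim[x]<d$, then $[x]$ is $F$-colourable for some $F$. Choose $j$ with $F_j\geq F^*$. The finite set $r(D^{\rho_j}x)$ has an open $F^*$-colourable neighbourhood. This neighbourhood contains $r(D^{\rho_j}x_J)$, and hence $S_j^J$, for some $J\geq j$. That is a contradiction.
\end{proof}

The hypotheses of Theorems~\ref{thm:A} and~\ref{thm:B} pass to open subgroupoids, as do upper bounds on $\asdim[x]$. To show that $\dad(G)\leq k$, it is enough to do so for $\langle E\rangle$, for every relatively compact open $E\subseteq G$. We use this reduction in both of the remaining proofs of the two theorems.

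\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B} for ample groupoids]
The hypothesis of Theorem~\ref{thm:B} implies weak polynomial growth, and $\binom{n+k+1}{k+1}\geq n^{k+1}/(k+1)!$. So that theorem follows from Proposition~\ref{prop:volume} with $m=k+1$.

For Theorem~\ref{thm:A}, by \eqref{eq:lower} we may assume that $k=\sup_x\asdim[x]$ is finite, and we must show that $\dad(G)\leq k$. Proposition~\ref{prop:orbit} gives
\begin{equation}\label{eq:gap}
\dad_G(Z)\leq k\quad\text{or}\quad\dad_G(Z)=\infty\qquad\text{for each compact }Z\subseteq X.
\end{equation}
This settles the case $\dad(G)<\infty$. Now assume weak polynomial growth. We may suppose that $G=\langle D\rangle$, so that $X$ is compact and every scale lies in some $D^q$.

Let $Z$ be compact with $\dad_G(Z)>k$, and let $m\geq1$. We claim that for some $q$ the compact set
\[
Z(m,q)=\Bigl\{x\in Z:|D^{qn}x|\geq\tbinom{n+m}{m}\text{ for all }n\Bigr\}
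\]
also has $\dad_G(Z(m,q))>k$. If not, then for each $q$ we can cover $Z(m,q)$ by $k+1$ open $D^q$-small sets. Proposition~\ref{prop:volume}, applied to $D^q$, covers the rest of $Z$ by $m$ more. Hence $\dad_G(Z)\leq k+m$, which contradicts \eqref{eq:gap}.

Suppose that $\dad(G)>k$. The claim gives a decreasing sequence of nonempty compact sets $Z_0=X$ and $Z_m=Z_{m-1}(m,q_m)$. A point $x$ in their intersection satisfies $|D^nx|\geq(n/q_m)^m/m!$ for all $m$ and $n$. This contradicts weak polynomial growth.
\end{proof}

We now drop the assumption that $G$ is ample. By an \emph{ample extension} of $G$ we mean a transformation groupoid $\widetilde G=G\ltimes\widetilde X$, where $\widetilde X$ is a totally disconnected locally compact Hausdorff $G$-space whose anchor map $p\colon\widetilde X\to X$ is proper. A scale $K$ in $G$ lifts to the scale $\widetilde K=\{(g,\omega)\in\widetilde G:g\in K\}$. The isotropy groups of $\widetilde G$ embed in those of $G$, so $\widetilde G$ satisfies (H1).

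We use two classical facts about a separable metrizable space \cite[Chapter~1]{Eng95}. A countable union of zero-dimensional $F_\sigma$-subsets is zero-dimensional. Given a zero-dimensional subspace, there is a base of open sets whose boundaries miss it.

\begin{proposition}\label{prop:descent}
Suppose that $G$ is second countable and $X$ is a countable union of zero-dimensional subspaces. If all ample extensions of $G$ have dynamic asymptotic dimension at most $k$, then $\dad(G)\leq k$.
\end{proposition}

\begin{proof}
We use the term \emph{good} as in Lemma~\ref{lem:good}. It suffices to prove the following claim: if $A$ is compact, $N\subseteq X$ is zero-dimensional, and all compact subsets of $A\setminus N$ are good, then $A$ is good. Indeed, write $X=\bigcup_{n\geq1}N_n$ with each $N_n$ zero-dimensional. Starting from a compact set $A_0$ that is not good, the claim would give nonempty compact sets $A_n\subseteq A_{n-1}\setminus N_n$ that are not good. Their intersection would be empty, which is impossible.

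To prove the claim, write $GA$ as a union of compact bisections $T_1,T_2,\dots$. The invariant set $M=r(GA)$ is the disjoint union of the $\sigma$-compact sets $M_j=r(T_j)\setminus\bigcup_{i<j}r(T_i)$. The set
\[
N'=\bigcup_j\bigl(M_j\cap r(T_jN)\bigr)
\]
has dimension at most zero, since each term does and is an $F_\sigma$-subset of $N'$. By Lemma~\ref{lem:good}(a) and (c), every compact subset of $M\setminus N'$ is good.

Let $\mathcal B$ consist of the relatively compact sets $B\subseteq X$ such that all compact subsets of $M\cap\partial B$ are good. It contains a base of open sets, namely sets whose boundaries miss $N'$. By Lemma~\ref{lem:good}, it is a ring of sets, and $r(SB)\in\mathcal B$ whenever $B\in\mathcal B$ and $S$ is an open bisection with $\overline B\subseteq s(S)$.

Let $\widetilde X$ be the Stone space of ultrafilters of $\mathcal B$. Its compact open subsets are the sets $\widetilde B=\{\omega:B\in\omega\}$ with $B\in\mathcal B$. Each $\omega$ converges to a unique point $p(\omega)\in X$. For open $U\in\mathcal B$ we have $p^{-1}(U)\subseteq\widetilde U\subseteq p^{-1}(\overline U)$, so $p$ is continuous and proper. The maps $B\mapsto r(SB)$ define a continuous action of $G$ on $\widetilde X$, and so an ample extension. The map $\iota(x)=\{B\in\mathcal B:x\in B\}$ is an equivariant section of $p$, not necessarily continuous, and $\iota^{-1}(\widetilde B)=B$.

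Given a scale $K$, cover $p^{-1}(A)$ by compact open $(\widetilde K,F)$-small sets $\widetilde B_0,\dots,\widetilde B_k$. Pulling back by $\iota$, we see that the $B_i$ cover $A$ and are $(K,F)$-small. The compact set $A\cap\bigcup_i\partial B_i$ is good, so it is covered by open $K^{F+1}$-small sets $V_0,\dots,V_k$. The open sets $\operatorname{int}(B_i)\cup V_i$ cover $A$ and are $K$-small by Lemma~\ref{lem:union}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B} in general]
It remains to treat the second alternative in (H2). After passing to $\langle E\rangle$ with $E$ relatively compact and open, we may assume that $G$ is second countable. Let $\widetilde G$ be an ample extension. Since $|\widetilde K^n\omega|=|K^np(\omega)|$, the growth hypotheses pass to $\widetilde G$. By Lemma~\ref{lem:small}(a), the preimage under $p$ of a $K$-small set is $\widetilde K$-small. Therefore $\dad(\widetilde G)\leq\dad(G)$ and $\asdim[\omega]\leq\asdim[p(\omega)]$. The ample case now gives the desired upper bound for every $\widetilde G$. Proposition~\ref{prop:descent} transfers it to $G$, and \eqref{eq:lower} supplies the lower bound in Theorem~\ref{thm:A}.
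\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Coarse groupoids and partial action groupoids}
Let $Y$ be a graph of bounded degree, not necessarily connected. Its coarse groupoid $G(Y)$ is principal and ample with unit space $\beta Y$ \cite{STY02}, and $\dad(G(Y))=\asdim Y$ \cite[Theorem~6.4]{GWY17}. It is generated by the compact open scale $D$ that is the closure of the relation ``equal or adjacent''. The orbits in $\beta Y\setminus Y$, with the graph structure given by $D$, are the \emph{limit graphs} of $Y$. Isomorphism types of balls are locally constant on $\beta Y$, so every ball in a limit graph occurs around infinitely many vertices of $Y$.

Lemma~\ref{lem:good}(b) and Proposition~\ref{prop:orbit} show that if $1\leq\asdim Y<\infty$, then a single limit graph has the same asymptotic dimension as $Y$.

The hypothesis of Theorem~\ref{thm:B} is strictly weaker than uniform polynomial growth. For each $j$, take a finite cubic graph of girth greater than $2j$ and replace every edge by a path of length $j$. Let $Y$ be the disjoint union of these graphs. Every orbit of $G(Y)$ is finite, a line, or a union of three rays, so Theorem~\ref{thm:B} applies with $k=1$. However, $Y$ contains balls of radius $j^2$ with at least $2^j$ points.

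Now let $\Gamma$ be a discrete group with $|S^n|=O(n^a)$ for all finite $S\subseteq\Gamma$, acting partially, with open domains, on a locally compact Hausdorff space $X$ as in (H2). Source fibres of $X\rtimes\Gamma$ inject into $\Gamma$, so they obey the same growth bound. Hence $\dad(X\rtimes\Gamma)=\sup_x\asdim[x]\leq\lfloor a\rfloor$ if all stabilizers are locally finite, and $\dad(X\rtimes\Gamma)=\infty$ otherwise.

\subsection{Groupoids of superpolynomial growth}
For Theorem~\ref{thm:C} we build finite graphs that are locally one-dimensional at more and more scales, while each carries a nonzero cup product. The starting point is the map to a simplex with fibres of small width used in \cite{BB22}. We let the chosen fibre vary slowly, and iterate.

A \emph{complex} is a finite simplicial complex, identified with its realization. Its \emph{degree} is that of its $1$-skeleton, and a \emph{star} is the closed star of a vertex. For a simplex $\sigma$ of $\Sigma$, let $b_\sigma\colon\Sigma\to[0,1]$ be the corresponding barycentric coordinate of the barycentric subdivision $\sd\Sigma$. At any point, at most one $\sigma$ of each dimension has $b_\sigma>0$. Put
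\[
\phi_i=\sum_{\dim\sigma\in\{2i,2i+1\}}b_\sigma .
\]
Let $\T=\mathbb R/2\Z$, and give $\T^d$ the supremum metric. A map to $\T^d$ is \emph{essential} if it is nonzero on $H^d(\,\cdot\,;\Z/2)$.

\begin{lemma}\label{lem:step}
For each $p\geq2$ there is a number $\Delta(p)$ with the following property, where $\delta=1/(10p^2)$. Let $\Sigma$ be a complex of dimension at most $2p-1$ and degree at most $\Delta$. Let $(f,f')\colon\Sigma\to\T^p\times\T^{p-1}$ be essential, and suppose that $f'$ maps each simplex to a set of diameter at most $\delta$. Then there are a complex $\Lambda$, of dimension at most $p$ and degree at most $\Delta(p)$, and a map $\pi\colon\Lambda\to\Sigma$ such that:
\begin{enumerate}
\item[(a)] $\pi$ maps each simplex affinely into a simplex of $\sd\Sigma$, and the number of simplices meeting the preimage of a star of $\Sigma$ is bounded in terms of $p$ and $\Delta$;
\item[(b)] $f\pi$ is essential;
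\item[(c)] if $S\subseteq\Lambda$ and $\operatorname{diam}f'\pi(S)\leq\delta$, then $\phi_i\geq1/(2p)$ on $\pi(S)$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $\phi=(\phi_1,\dots,\phi_{p-1})$ as a map to $[0,1]^{p-1}\subseteq\T^{p-1}$, and let $Z=\{\phi=f'\}$. Subdivide $\sd\Sigma$ barycentrically, a number of times depending only on $p$, so that $\phi$ varies by at most $\delta$ on each simplex. Let $N$ be the union of the closed simplices that meet $Z$. It is a neighbourhood of $Z$.

On $N$ the maps $\phi$ and $f'$ are within $2\delta$ of each other. So on a subset of $N$ where $f'$ varies by at most $\delta$, each of $\phi_0,\dots,\phi_{p-1}$ varies by at most $5p\delta=1/(2p)$. These functions sum to one, so (c) holds for any $\pi$ with image in $N$.

The map $f'$ is homotopic to $f'-\phi$, which omits $0$ on $\Sigma\setminus Z$. Hence $f'$ is inessential on $\Sigma\setminus Z$. If $f$ were inessential on $N$, the cup product of the two pulled back top classes would vanish on $\Sigma$, whereas $(f,f')$ is essential. So $f$ is essential on $N$, and hence on the $p$-skeleton of $N$. Let $N'$ be the barycentric subdivision of this skeleton.

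It remains to make the degree independent of $\Delta$. Each vertex $w$ of $N'$ has a type $t(w)\in\{0,\dots,p\}$, the dimension of the simplex it represents, and adjacent vertices have different types. Choose labels $\lambda(w)\in\{1,\dots,m\}$, with $m$ depending only on $p$ and $\Delta$, such that distinct vertices within distance two have distinct labels. For a simplex $\tau$ of $N'$ put
\[
Q_\tau=\{z\in[1,m]^{\{0,\dots,p\}}:z_{t(w)}=\lambda(w)\text{ for every vertex }w\text{ of }\tau\}.
\]
The space $\bigcup_\tau\tau\times Q_\tau$ is a cell complex of dimension at most $p$, whose cells are products of a simplex $\tau$ with a cube of the integer grid in $Q_\tau$. If such a cell contains the vertex $(w,z)$, then $\tau$ is determined by the types of its vertices, since $z$ prescribes their labels. So each vertex lies in at most $2^{p+1}3^{p+1}$ cells. Let $\Lambda$ be the barycentric subdivision of this cell complex. Its degree is bounded in terms of $p$ alone.

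Let $\pi$ be the projection to $N'\subseteq\Sigma$. It satisfies (a) by construction. Its fibre over an interior point of $\tau$ is the cube $Q_\tau$. By the Vietoris--Begle theorem, $\pi\colon\Lambda\to N'$ is an isomorphism on cohomology, which gives (b).
\end{proof}

We also use the $F$-fold edgewise subdivision of a complex $\Lambda$ \cite{EG00}. Its vertices are the points with barycentric coordinates in $F^{-1}\Z$, the coordinates of adjacent vertices differ by at most $1/F$, and each $q$-simplex is cut into $F^q$ simplices of dimension $q$. Suppose that $\Lambda$ has dimension at most $p$ and degree at most $\Delta(p)$. Every point has a coordinate at least $1/(p+1)$. So a ball of radius $1\leq n\leq F/(p+1)$ in the subdivided $1$-skeleton lies in a star of $\Lambda$, and has at most $(3n)^{\Delta(p)+1}$ vertices.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $d_j=2^j+1$, so that $d_0=2$ and $d_{j+1}=2d_j-1$. Put $e_j=\max\{d_j,\Delta(d_j)+1\}$. Let $1\leq n_0<n_1<\cdots$ be integers, to be specified below.

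Fix $J\geq1$. Let $\Sigma_J$ be the standard (Freudenthal) triangulation of a cubical grid on $\T^{d_J}$, with simplices of diameter at most $\eps_J=1/(20Jd_J^2)$. Its balls of radius $n\geq 1$ have at most $(3n)^{e_J}$ vertices. For $j=J-1,\dots,0$, apply Lemma~\ref{lem:step} to $\Sigma_{j+1}$ with $p=d_j$, where $(f,f')$ consists of the first $d_{j+1}$ coordinates of the composite map $\Sigma_{j+1}\to\Sigma_J$. Call the result $\Lambda_j$, and let $\Sigma_j$ be its $(d_j+1)n_j$-fold edgewise subdivision. Inductively, the following hold.
\begin{enumerate}
\item The first $d_j$ coordinates of $\Sigma_j\to\Sigma_J$ form an essential map, and each simplex of $\Sigma_j$ maps into a simplex of $\Sigma_{j+1}$.
\item Balls of radius $1\leq n\leq n_j$ in $\Sigma_j$ have at most $(3n)^{e_j}$ vertices. In particular, $\Sigma_j$ has degree at most $3^{e_j}$.
\item At most $c_jn_j^{e_j}$ simplices of $\Sigma_j$ meet the preimage of a star of $\Sigma_{j+1}$, where $c_j\geq1$ depends only on $j$, and not on $J$ or the $n_i$.
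\end{enumerate}
Let $Y_J$ be the $1$-skeleton of $\Sigma_0$, let $Y=\bigsqcup_JY_J$, and let $G=G(Y)$. Put $M_j=\prod_{i<j}c_in_i^{e_i}$. By (3), for $j\geq1$ at most $M_j$ vertices of $Y_J$ map into any star of $\Sigma_j$.

\emph{Growth.} Send each vertex of $Y_J$ to a vertex of the smallest simplex of $\Sigma_j$ containing its image. This map does not increase distances and is at most $M_j$-to-one. So balls of radius $n$ in $Y_J$ have at most $M_j(3n)^{e_j}$ vertices, provided that $j<J$ and $n\leq n_j$, or that $j=J$. Hence, for $n_{j-1}<n\leq n_j$ and every $J$, they have at most $\prod_{i\leq j}c_i(3n)^{e_i}$ vertices. This polynomial does not depend on the $n_i$. We choose $n_{j-1}$ so large that it is at most $v(\lceil\sqrt n\rceil)$ for all $n>n_{j-1}$. It follows that $\sup_x|D^{qn}x|=O(v(n))$ for every $q$, and every compact subset of $G$ lies in some $D^q$.

\emph{Orbits.} Fix $R\in\N$ and choose $j$ with $n_j>4d_jR$. Let $S$ be a ball of radius at most $J$ in $Y_J$, where $J>j$. Pull back the functions $b_\sigma$ of $\Sigma_{j+1}$ to $Y_J$. They are affine on the simplices of $\Lambda_j$ and take values in $[0,1]$, so they change by at most $1/n_j$ along an edge of $Y_J$. The image of $S$ in $\Sigma_J$ has diameter at most $2J\eps_J$. By Lemma~\ref{lem:step}(c), there is an $i$ such that every $y\in S$ has a simplex $\sigma(y)$ of dimension $2i$ or $2i+1$ with $b_{\sigma(y)}(y)\geq1/(4d_j)$. Colour $y$ by the parity of $\dim\sigma(y)$.

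If $y,y'\in S$ are within distance $R$, then $b_{\sigma(y)}(y')>0$. If they also have the same colour, then $\sigma(y)=\sigma(y')$. So each $D^R$-component of a colour class maps into a star of $\Sigma_{j+1}$, and $S$ is a union of two $(D^R,M_{j+1})$-small sets. Every ball in a limit graph occurs in $Y_J$ for arbitrarily large $J$. By compactness of the space of colourings, each limit graph is a union of two such sets. The remaining orbits are finite, so $\asdim[x]\leq1$ for all $x$.

\emph{Dimension.} Suppose that $\dad(G)\leq1$. Then $Y$ can be partitioned into two $(D,F)$-small sets for some $F$. The open stars of the vertices in these two sets give a cover of $\Sigma_0$ by two open sets. Each connected component of either set has image of diameter at most $(F+1)\eps_J$ in $\T^2$. For large $J$ this is less than one, so both coordinates $\Sigma_0\to\T$ are null-homotopic on both open sets. The cup product of their classes then vanishes, contradicting (1). Thus $\dad(G)>\sup_x\asdim[x]$, and Theorem~\ref{thm:A} forces $\dad(G)=\infty$.
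\end{proof}

\subsection{Infinite-dimensional unit spaces}
A homeomorphism $T$ of a compact space $X$ has the \emph{marker property} if for each $N$ there is an open set $O$ that meets every orbit and satisfies $O\cap T^jO=\emptyset$ for $1\leq j\leq N$. Tsukamoto, Tsutaya and Yoshinaga \cite{TTY22} constructed a free $\Z$-action on a compact metrizable space without this property. Its groupoid is principal, has linear growth, and has orbits of asymptotic dimension one. The next proposition therefore shows that Theorems~\ref{thm:A} and~\ref{thm:B} fail without (H2). The function $\psi$ in the proof comes from \cite{Lin99}.

\begin{proposition}
A free $\Z$-action on a compact Hausdorff space $X$ with $\dad(X\rtimes\Z)\leq1$ has the marker property.
\end{proposition}

\begin{proof}
Write $\|\cdot\|$ for the distance to $\Z$. Given $N$, choose an irrational $\alpha$ and $\eta>0$ with $\|j\alpha\|>2\eta$ for $1\leq j\leq N$. Choose $R$ such that $\{\alpha,\dots,R\alpha\}$ meets every open arc of length $\eta$ in $\mathbb R/\Z$. Cover $X$ by open sets $U_0,U_1$ that are small for the scale given by the integers of absolute value at most $R+N$. By freeness, every orbit contains $R+N$ consecutive points outside $U_0$, and every backward orbit leaves $U_1$ within a uniformly bounded time.

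Let $\chi\colon X\to[0,1]$ be continuous, equal to $1$ outside $U_0$ and to $0$ outside $U_1$. Then $\psi(x)=\sum_{n\geq0}\prod_{i=0}^n\chi(T^{-i}x)$ is a finite sum of continuous functions, and $\psi(Tx)=\psi(x)+1$ whenever $Tx\notin U_0$. The open set
\[
O=\{x:\|\alpha\psi(T^jx)-j\alpha\|<\eta\text{ for }0\leq j\leq N\}
\]
meets every orbit, by the choice of $R$. If $x$ and $T^jx$ both lay in $O$ with $1\leq j\leq N$, we would have $\|j\alpha\|<2\eta$. So $O\cap T^jO=\emptyset$.
\end{proof}

\end{document}
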